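\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Eul}{\widehat\chi}
\newcommand{\red}{\mathrm{red}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\sa}{\mathfrak a}
\newcommand{\sbb}{\mathfrak b}
\newcommand{\uHF}{\underline{HF}^+}
\newcommand{\uHFa}{\underline{\widehat{HF}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}
\title[Surgery formulas for the terms of the Euler characteristic]{Surgery formulas for the terms of the renormalized Euler characteristic}
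\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Floer homology, surgery, correction terms, L-spaces}

\begin{abstract}
We prove separate surgery formulas for reduced Heegaard Floer homology and for the correction terms, valid for every link in a rational homology sphere. The formulas are piecewise multilinear in the slopes. A knot needs finitely many pieces, and a link needs locally finitely many, but in general infinitely many. It follows that the L-space surgeries on any link form, locally among rational homology spheres, a finite union of rational boxes.
\end{abstract}

\maketitle

\section{Introduction}

The renormalized Euler characteristic $\Eul$ of a rational homology sphere is assembled from three numbers: the dimensions of the even and odd parts of $HF_\red$, and the correction term. Rustamov \cite{R} studied the fillings $Y_{p/q}$ of a rational homology solid torus. He showed that the sum of $\Eul$ over the $\SpinC$ structures with a given restriction is linear in $(p,q)$, up to a universal constant $\epsilon$. Together with \cite{Nic}, this expresses $\Eul$ through the Turaev torsion and the Casson--Walker invariant. The surgery formulas of \cite{Tu,Le} therefore govern $\Eul$ for links as well. They do not determine its three terms.

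For knots in $S^3$ these terms were computed by Ni and Wu \cite{NW1} and Gainullin \cite{Ga}, using the mapping cone of Ozsv\'ath and Szab\'o \cite{OS2}. For a general manifold with one boundary torus, the L-space slopes form an interval \cite{RR}, and immersed curves show that $\dim\widehat{HF}$ is piecewise linear in the slope \cite{HRW}. For links, the complex of \cite{MO} computes any one surgery, but the dependence on the slopes has been described mainly in special families; see \cite{SR,SZ}. Massoni and Zung recently proved rationality and finiteness theorems for the multislopes of taut foliations. They raise the corresponding questions for Heegaard Floer homology, and remark that they know no way to say anything general when there are several boundary components \cite[\S0.8]{MZ}.

In this paper we prove a surgery formula for each term of $\Eul$, and for the module $HF^+$ itself, with any number of boundary components. The formula is multilinear on boxes of slopes that are singled out by the Thurston norm. For the correction terms one first subtracts an explicit Dedekind sum. The even and odd dimensions are convex in each slope, and the corners cancel in $\Eul$. For knots we show that finitely many boxes suffice, and that for a suitable meridian Rustamov's formula holds term by term. For links we show that finiteness is false, so local finiteness is the correct statement. We also obtain the local structure of the set of L-space fillings of any link exterior.

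Our starting point is the large surgery principle of \cite{OS2}, with the gradings of Hedden and Levine \cite{HL}. Its use for comparing slopes on an arbitrary knot exterior goes back to \cite{RR}. The use of cyclic coefficients to bound Floer homology from below comes from Hedden and Mark \cite{HM}. The statements about $\Eul$ alone should also be extractable from \cite{Tu,Le}; what is new is the treatment of its terms.

Section 2 fixes notation and states the results we quote. Section 3 contains the surgery formulas and their applications, and Section 4 contains the proofs of the formulas.

\section{Preliminaries}

\head{Modules and their invariants}
We work over $\F=\Z/2\Z$. A \emph{tower} is a copy of $\F[U,U^{-1}]/U\F[U]$, where $U$ has degree $-2$. Call a $\Q$-graded $\F[U]$-module $M$ \emph{standard} if it is the sum of one tower and a finite-dimensional module, and its degrees differ by integers. For a rational homology sphere, $HF^+(Y,\sbb)$ is standard. Let $d(M)$ be the lowest degree in the tower, and let $M_\red$ be the quotient by the tower. We grade $M_\red$ modulo $2$ so that the tower is even. Put
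$$\Eul(M)=\chi(M_\red)-\tfrac12d(M),\qquad \rho_{k,e}(M)=\dim\ker\big(U^k|_{M_{\red,e}}\big),$$
for $e\in\Z/2\Z$. We allow $k=\infty$, with $\rho_{\infty,e}(M)=\dim M_{\red,e}$, and we write $\rho_k=\rho_{k,0}+\rho_{k,1}$. If $t$ is a large degree in the tower, then
\begin{equation}\label{eq:trunc}
\chi(M_{\le t})=\Eul(M)+t/2+1.
\end{equation}
In particular $\Eul(Y,\sbb)$ is the same over $\F$ as over $\Z$.

Let $M[t]$ be $M$ with its degrees raised by $t$. An \emph{invariant of weight $\nu$} is a real function $f$ on isomorphism classes of standard modules such that $f(M[t])=f(M)+\nu t$. The correction term has weight $1$ and $\Eul$ has weight $-\frac12$. The $\rho_{k,e}$ have weight $0$, as does the indicator function of any relatively graded isomorphism class. For a complex $C$ we write $f(C)=f(H_*(C))$.

\head{Surgery}
Let $X$ be the exterior of an $n$-component link in a rational homology sphere, with boundary tori $T_1,\dots,T_n$. Orient each $T_i$ so that meridian$\,\cdot\,$longitude $=1$. We consider tuples $\alpha=(\alpha_1,\dots,\alpha_n)$ with $0\neq\alpha_i\in H_1(T_i;\R)$. If every $\alpha_i$ is a primitive integral class, we call $\alpha$ a \emph{multislope} and write $X(\alpha)$ for the filling.

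Fix a $\SpinC$ structure $\sa$ on $X$ that extends over one filling, hence over all. Let $\SpinC(X(\alpha);\sa)$ be the set of its extensions. The notation $HF^+(X(\alpha),[\sa])$ means the sum over this set.

The set $\SpinC(X(\alpha);\sa)$ is an orbit of the image of $H_1(\partial X)$ in $H_1(X(\alpha))$, and the index of this image does not depend on $\alpha$. So a constant multiple $N(\alpha)$ of the determinant of $\alpha_1,\dots,\alpha_n$ in $H_1(X;\R)\cong\R^n$ satisfies
$$|N(\alpha)|=|\SpinC(X(\alpha);\sa)|\qquad\text{whenever }N(\alpha)\ne0.$$
Put $\Omega=\{\alpha:N(\alpha)\ne0\}$. The multislopes in $\Omega$ are those giving rational homology spheres. For these we set
$$f(\alpha)=\sum_{\sbb\in\SpinC(X(\alpha);\sa)}f\big(HF^+(X(\alpha),\sbb)\big).$$
We write $D(\alpha)$ for the sum of the correction terms.

When $n=1$ we follow \cite{R}. The rational longitude is $\ell$, its order in $H_1(X)$ is $d$, and $m$ is a class with $m\cdot\ell=1$. We write $Y_{p/q}=X(pm+q\ell)$, $Y=Y_{1/0}$ and $Y_0=X(\ell)$. Here $N=dp$. Let $F$ generate $H_2(X,\partial X)$, with $m\cdot F=d$, and let $\widehat F$ be its closure in $Y_0$. The \emph{level} $y\in\{0,\dots,d-1\}$ of $\sa$ is given by $\langle c_1(\mathfrak t),\widehat F\rangle\equiv2y\pmod{2d}$, for any extension $\mathfrak t$ of $\sa$ to $Y_0$. Let $\psi\in H^1(X;\Q)$ be the class with $\psi(pm+q\ell)=p$, and let $\kappa=\|\psi\|$ be its Thurston norm \cite{Th}.

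\head{Boxes and Dedekind sums}
For $\alpha\in\Omega$, let $\alpha_1^*,\dots,\alpha_n^*\in H^1(X;\R)$ be the basis dual to $\alpha_1,\dots,\alpha_n$. Given integral classes $\beta_{i,0},\beta_{i,1}$ on each $T_i$ with $\beta_{i,0}\cdot\beta_{i,1}=1$, the corresponding \emph{box} is the set of $\alpha$ with
$$\alpha_i=u_{i,0}\beta_{i,0}+u_{i,1}\beta_{i,1},\qquad u_{i,0},u_{i,1}\ge0 .$$
A box is \emph{small} if it lies in $\Omega$ and, for each $i$, we have $\|\alpha_i^*\|<1$ at all its points with $\alpha_i=\beta_{i,0}+\beta_{i,1}$. The same inequality then holds whenever $u_{i,0},u_{i,1}\ge1$. For $n=1$, a box in $\{p>0\}$ is small exactly when $\psi(\beta_{1,0}+\beta_{1,1})>\kappa$.

Choose integral bases with $m_i\cdot\ell_i=1$, using $(m,\ell)$ when $n=1$. Let $\Omega^+\subset\Omega$ be the set where every $m_i$-coordinate is positive. Up to signs, any multislope in $\Omega$ lies in $\Omega^+$ for a suitable choice of bases. With $s(q,p)$ the Dedekind sum, define for $p>0$
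\begin{align*}
\sigma(pm_i+q\ell_i)&=s(q,p)\,(pm_i+q\ell_i)-\frac{q^2+1}{12p}\,\ell_i,\\
S(\alpha)&=\sgn N(\alpha)\sum_{i=1}^nN(\alpha_1,\dots,\sigma(\alpha_i),\dots,\alpha_n).
\end{align*}
For $n=1$ this is $S=dp\,s(q,p)$.

\head{The mapping cone}
Let $n=1$. Fix a primitive class $\beta$ with $p=\psi(\beta)>0$, and let $K\subset X(\beta)$ be the core, oriented with meridian $\beta$. The relative $\SpinC$ structures over $\sa$ form a set $\Xi$, on which $H_1(\partial X)$ acts transitively with stabilizer generated by $d\ell$. For $\xi\in\Xi$ put
$$a(\xi)=\frac{\langle c_1(\xi),F\rangle}{2d}+\frac p2 .$$
Then $a/p$ is the symmetric Alexander grading of \cite{HL}, and $a(\xi+\eta)=a(\xi)+\psi(\eta)$. Capping off $F$ in $Y_0$ changes $\langle c_1(\xi),F\rangle$ by $\pm d$. Hence $a$ takes each value in the coset
$$\mathcal A=y/d-(p-1)/2+\Z$$
exactly $d$ times.

Let $C_\xi$ be the summand of $CFK^\infty(X(\beta),K)$ determined by $\xi$, with its absolute grading, and with the second filtration $j$ shifted down by $a(\xi)/p$. Put
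\begin{align*}
A_\xi&=C_\xi\{\max(i,j)\ge0\},& B_\xi&=C_\xi\{i\ge0\},\\
A'_\xi&=C_\xi\{\min(i,j)\ge0\},& B'_\xi&=C_\xi\{j\ge0\}.
\end{align*}
All four have standard homology. The complex $B_\xi$ is $CF^+(X(\beta))$ in the $\SpinC$ structure given by the $\beta$-orbit of $\xi$. The projections give an exact sequence
\begin{equation}\label{eq:MV}
0\longrightarrow A_\xi\xrightarrow{(v_\xi,h_\xi)}B_\xi\oplus B'_\xi\longrightarrow A'_\xi\longrightarrow0 .
\end{equation}

Let $\lambda$ satisfy $\beta\cdot\lambda=1$ and $r=\psi(\lambda)\ne0$, and put
$$g_r(a)=\frac{(2a-r)^2}{4pr}-\frac{\sgn r}{4}.$$
The surgery formula \cite[Theorem 6.1]{OS2}, \cite[Theorem 1.1]{HL} reads as follows. There are homotopy equivalences $B'_\xi\simeq B_{\xi+\lambda}[2a(\xi)/p]$, which we use to regard $h_\xi$ as a map to $B_{\xi+\lambda}$. For $a_1\ll0\ll a_2$, the module $HF^+(X(\lambda),[\sa])$ is the homology of the cone of
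\begin{equation}\label{eq:cone}
v+h\colon\bigoplus_{a_1\le a(\xi)<a_2}A_\xi\longrightarrow\bigoplus_{a_1+r\le a(\xi)<a_2}B_\xi ,
\end{equation}
where components without a target are omitted. The $\SpinC$ summands correspond to the $\lambda$-orbits in $\Xi$. If $r>0$, the degrees of $A_\xi$ and $B_\xi$ are raised by $g_r(a(\xi))$ and $g_r(a(\xi))-1$ respectively. If $r<0$, they are raised by $g_r(a(\xi))+1$ and $g_r(a(\xi))$.

We also need the genus bound of \cite{Ni}, in the form recalled in \cite[\S2]{NW2}: the group $\widehat{HFK}(X(\beta),K)$ is supported in Alexander gradings of absolute value at most $(\kappa/p+1)/2$.

\head{Twisted coefficients}
Let $\Lambda$ be the universal Novikov field over $\F$. Choose curves in $X$ forming a basis of $H_1(X;\Q)$, and let $\omega$ be dual to a combination of them with rationally independent coefficients. For each filling, $\omega$ gives an injection $\F[H^1(X(\alpha))]\to\Lambda$. We underline Floer homology with these coefficients. For a rational homology sphere it is the usual homology tensored with $\Lambda$. If $b_1>0$, then $\uHF$ is finite-dimensional \cite[\S3]{AN}.

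Fix slopes on all tori but one, and let $\beta,\gamma$ be an integral basis on the remaining torus. For coprime $u,w>0$, Hedden and Mark \cite[\S5]{HM} give an exact triangle of $\Lambda[U]$-modules with vertices
\begin{equation}\label{eq:triangle}
\uHF(X(u\beta+w\gamma)),\quad\uHF(X(\beta);\Lambda[\Z/u]),\quad\uHF(X(\gamma);\Lambda[\Z/w]),
\end{equation}
and likewise for $\uHFa$. The extra twisting is along the core of the filling. For $u=w=1$ the maps are weighted sums of the $\SpinC$ maps of the two-handle cobordisms (see also \cite[Theorem 3.1]{AP}). In that case the triangle splits according to $\sa$.

Any two injections of $\F[H^1]$ into a field give the same homology after extension of scalars. Our injection remains injective when multiplied by a character of finite order. So for odd $u$, the middle term of \eqref{eq:triangle} becomes a sum of $u$ copies of $\uHF(X(\beta))$ after extension of scalars. For every $u$,
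\begin{equation}\label{eq:cyclic}
\dim\uHFa(X(\beta);\Lambda[\Z/u])=u\dim\uHFa(X(\beta)).
\end{equation}
Here $\le$ follows by extending scalars and filtering $\Lambda[\Z/u]$ by characters, and $\ge$ follows from universal coefficients over $\Lambda[T^{\pm1}]$.

\section{Surgery formulas and their applications}

In our main theorem, $\Omega$ is to be replaced by $\Omega^+$ when $\nu\neq0$.

\begin{theorem}\label{main}
Let $f$ be an invariant of weight $\nu$. The function $f-\nu S$ on multislopes extends uniquely to a continuous function $\tilde f$ on $\Omega$ that is positively homogeneous of degree one in each variable. It has the following properties.
\begin{enumerate}
\item[(a)] Every point of $\Omega$ has a neighborhood covered by at most $2^n$ small boxes. On every small box,
$$\tilde f(\alpha)=\sum_{\iota\in\{0,1\}^n}u_{1,\iota_1}\cdots u_{n,\iota_n}\,\tilde f(\beta_{1,\iota_1},\dots,\beta_{n,\iota_n}).$$
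\item[(b)] Near $\alpha$, the function $\tilde f$ is linear in the $i$th variable if $\alpha_i$ has irrational direction, or if $\alpha_i$ is primitive integral and $\|\alpha_i^*\|<1$.
\item[(c)] For $1\le k\le\infty$ and $e\in\Z/2\Z$, the function $\tilde\rho_{k,e}$ is convex in each variable, on each half-plane where $N\ne0$.
\item[(d)] For $f=\Eul$, the function $\tilde f=\Eul+S/2$ is multilinear on each component of $\Omega^+$.
\end{enumerate}
\end{theorem}

Applied to indicator functions, part (a) says that for a multislope in a small box
$$HF^+(X(\alpha),[\sa])\cong\bigoplus_{\iota}HF^+\big(X(\beta_{1,\iota_1},\dots,\beta_{n,\iota_n}),[\sa]\big)^{\oplus u_{1,\iota_1}\cdots u_{n,\iota_n}}.$$
This isomorphism matches the $\SpinC$ summands and shifts each in degree. Applied to the correction term, part (a) gives the sum of the shifts.

For knots the formula is finite. For $p>0$ put
$$\epsilon(p,q,d,y)=\frac{q\,y(d-y)}{2d}-\frac{pd}{2}\,s(q,p),$$
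and define $V$ by
\begin{equation}\label{eq:V}
D(p,q)=p\,D(1,0)-2\epsilon(p,q,d,y)-2V(p,q).
\end{equation}
By Theorem \ref{main}, $V$ extends to a continuous homogeneous function on the half-plane $p>0$.

\begin{theorem}\label{knot}
Let $n=1$. There are primitive classes $-\ell=\beta_0,\beta_1,\dots,\beta_J=\ell$, with $\beta_j\cdot\beta_{j+1}=1$ and with $\psi(\beta_j)>0$ for $0<j<J$, and finite-dimensional $\Z/2\Z$-graded $\F[U]$-modules $R_0,\dots,R_J$, such that the following hold.
\begin{enumerate}
\item[(a)] If $pm+q\ell=u\beta_j+w\beta_{j+1}$ is primitive, with $p>0$ and $u,w\ge0$, then
$$HF_\red(Y_{p/q},[\sa])\cong R_j^{\oplus u}\oplus R_{j+1}^{\oplus w}.$$
\item[(b)] As ungraded modules, $R_0\otimes\Lambda\cong R_J\otimes\Lambda\cong\uHF(Y_0,[\sa])$.
\item[(c)] The function $V$ is linear on the cone spanned by $\beta_j$ and $\beta_{j+1}$, for each $j$. The function $V(1,x)$ is nondecreasing, and it is constant for $x\gg0$ and for $x\ll0$.
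\end{enumerate}
\end{theorem}

\begin{cor}\label{termwise}
Let $n=1$. One power of $U$ annihilates $HF_\red(Y_{p/q})$ for all $p\ne0$. The class $m$ can be chosen so that, for all coprime $p>0$ and $q\ge0$,
\begin{align*}
HF_\red(Y_{p/q},[\sa])&\cong HF_\red(Y,[\sa])^{\oplus p}\oplus R_J^{\oplus q},\\
D(p,q)&=p\,D(1,0)-2\epsilon(p,q,d,y).
\end{align*}
For every choice of $m$ and all coprime $p>0$ and $q$,
\begin{equation}\label{eq:old}
\Eul(p,q)=p\,\Eul(1,0)+q\,\chi(R_J)+\epsilon(p,q,d,y).
\end{equation}
Moreover, $\epsilon$ is the constant of \cite[Theorem 3.1]{R}.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{knot}(a), since there are finitely many $\sa$. A change of $m$ alters $\epsilon$ and $V$ by multiples of $p$, so we may take $m=\beta_{J-1}$. Then $V$ vanishes on the last cone, which gives the second claim.

By Theorem \ref{main}(d), $\Eul-\epsilon$ is linear. On the last cone its $q$-coefficient is $\chi(R_J)$, which gives \eqref{eq:old}. Finally, let $X$ be the exterior of a closed $d$-strand braid in $S^1\times S^2$ with one component. Every level occurs, and $Y_0=S^1\times S^2$. Both $R_J$ and the truncated Euler characteristic in \cite{R} vanish, so the two constants agree.
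\end{proof}

The mean of $\epsilon$ over $y$ is $\frac{q(d^2-1)}{12d}-\frac{pd}2s(q,p)$. Thus the denominator $24d$ in the proof of \cite[Theorem 3.3]{R} should read $12d$.

We turn to L-spaces. Let $\mathcal L\subset\Omega$ be the zero set of $\sum_\sa\tilde\rho_\infty$, viewed in the product of the circles of real slopes. Its multislopes are exactly the L-space fillings of $X$.

\begin{theorem}\label{Lspace}
\begin{enumerate}
\item[(a)] In each small box, $\mathcal L$ is the union of those closed faces, of any dimension, all of whose corners are L-space fillings. Hence, locally in $\Omega$, the set $\mathcal L$ is a finite union of products of closed intervals with rational endpoints, single points being allowed.
\item[(b)] Each coordinate circle meets $\mathcal L$ in an interval, possibly empty. If $\alpha\in\mathcal L$ is an endpoint of its interval in the $i$th direction, then $\alpha_i$ is rational, and $\|\alpha_i^*\|\ge1$ when $\alpha_i$ is taken primitive.
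\item[(c)] If a multislope $\beta$ is a limit of L-space multislopes, then $X(\beta)$ is an L-space or has an $S^1\times S^2$ summand.
\end{enumerate}
Parts (a) and (b) also hold for the zero set of $\tilde\rho_{\infty,e}$ or of $\tilde\rho_\infty$, for a single $\sa$.
\end{theorem}

\begin{proof}
A multilinear function with nonnegative values at the corners vanishes at a point exactly when it vanishes at all corners of the smallest face containing that point. This gives (a). The zero set of a nonnegative convex function is convex. A nonnegative linear function that vanishes at an interior point of its domain is zero. So (b) follows from parts (b) and (c) of Theorem \ref{main}.

For (c), put $\rk(\alpha)=\dim\uHFa(X(\alpha))$. Complete each $\beta_i$ to an integral basis $\beta_i,\gamma_i$, and write $\alpha_i=u_i\beta_i+w_i\gamma_i$ with $u_i>0$. By \eqref{eq:triangle} and \eqref{eq:cyclic}, with the other slopes fixed,
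$$|\rk(\alpha_i)-u_i\rk(\beta_i)|\le|w_i|\rk(\gamma_i).$$
Applying this to each torus in turn gives
$$\left|\frac{\rk(\alpha)}{u_1\cdots u_n}-\rk(\beta)\right|\le C\Big(\prod_i(1+|w_i|/u_i)-1\Big),$$
where $C$ is the maximum of $\rk$ on the $2^n$ multislopes formed from the $\beta_i$ and $\gamma_i$.

For an L-space, $\rk(\alpha)=|H_1(X(\alpha))|=c\,|N(\alpha)|$, with $c$ depending only on $X$. Letting $w_i/u_i\to0$, we get $\rk(\beta)=c\,|N(\beta)|$. If $N(\beta)\ne0$, then $X(\beta)$ is an L-space. Otherwise $\rk(\beta)=0$. Then $\widehat{HF}(X(\beta);\F(t))$ also vanishes for the twisting by a generic integral class. By \cite[Theorem 1.1]{AL}, such vanishing forces a sphere on which the class is nonzero.
\end{proof}

We do not determine which irrational points of $\{N=0\}$ can be limits of L-space multislopes.

Our last application shows that Theorem \ref{main} is sharp in two respects.

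\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] The strict inequality in Theorem \ref{main}(b) cannot be weakened.
\item[(b)] For every $n\ge2$ there is an $X$ for which no finite set of multilinear forms has the following property: at each multislope $\alpha\in\Omega$, one of the forms takes the value $\dim HF_\red(X(\alpha))$.
\end{enumerate}
\end{prop}

\begin{proof}
For a positive L-space knot of genus $g\geq1$ in $S^3$, the positive L-space slopes are those that are at least $2g-1$ \cite{OS2}. So $\tilde\rho_\infty$ is not linear near $\beta=(2g-1)m+\ell$, where $\|\beta^*\|=1$. This proves (a).

For (b), first let $n=2$. Take the Seifert manifold over the annulus with one singular fiber of order two, whose fillings are $M(-1;\frac12,x_1,x_2)$. Suppose $\frac12\ge x_1\ge x_2>0$ and $x_1+x_2\ne\frac12$. By \cite[Theorem 1.1]{LS} and the Jankins--Neumann--Naimi criterion recalled there, the filling fails to be an L-space exactly when some fraction $b/k$ satisfies $\frac12<b/k<1-x_1$ and $kx_2<1$.

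Let $j\ge2$ and $\frac1{2j+2}<x_2<\frac1{2j+1}$. The least fraction above $\frac12$ with denominator at most $2j+1$ is $\frac{j+1}{2j+1}$. So, for $x_1$ near $\frac j{2j+1}$, the filling is an L-space exactly when $x_1\ge\frac{j}{2j+1}$. These points lie in $\Omega$, because $x_1+x_2>\frac12$.

Hence there is a small box on which $\dim HF_\red$ is a nonzero bilinear form vanishing on the line $x_1=\frac j{2j+1}$. A nonzero bilinear form vanishes on at most one such line, so infinitely many forms occur. The multislopes in a box are Zariski dense, so each of these forms would have to belong to the given finite set.

For $n>2$, add split unknotted components and fill them trivially.
\end{proof}

\section{Proof of the surgery formulas}

We begin with an algebraic remark.

\begin{lemma}\label{alg}
Let $M_1\to M_2\to M_3$ be an exact sequence of Artinian $U$-torsion modules over a polynomial ring $\mathbb K[U]$, where $\mathbb K$ is a field. For finite $k$,
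$$\dim\ker U^k|_{M_2}\le\dim\ker U^k|_{M_1}+\dim\ker U^k|_{M_3}.$$
\end{lemma}

\begin{proof}
The quantity $\dim\ker U^k$ is subadditive in short exact sequences, and it does not increase on passing to a submodule. Each such module is a finite sum of towers and finite cyclic modules, so $\dim\coker U^k\le\dim\ker U^k$. By the snake lemma, $\dim\ker U^k$ therefore does not increase on passing to a quotient either.
\end{proof}

By a \emph{triple} we mean primitive classes $\gamma_-,\beta,\gamma_+$ on one torus that lie in an open half-plane and satisfy $\gamma_-\cdot\beta=\beta\cdot\gamma_+=1$. Then $\gamma_-+\gamma_+=b\beta$ for an integer $b\ge1$. For any function $\varphi$ of the slope we put
$$\delta\varphi=\varphi(\gamma_-)+\varphi(\gamma_+)-b\,\varphi(\beta).$$

In the next two lemmas $n=1$, and the triple has $p=\psi(\beta)>0$ and $p_\pm=\psi(\gamma_\pm)>0$. All sums are over $\xi\in\Xi$, and $a$ stands for $a(\xi)$.

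\begin{lemma}\label{window}
Let $f$ have weight $\nu$, let $c\in\mathcal A$, and put
$$G_c(r)=\frac{(2c-1)^2}{4p}+\frac{r^2-1}{12p}-\frac r4 .$$
If $p+p_+>\kappa$, then
\begin{align}\label{eq:plus}
f(\gamma_+)={}&\sum_{c\le a<c+p_+}f(B_\xi)+\nu d\,G_c(p_+)\\
&+\sum_{a\ge c}\big(f(A_\xi)-f(B_\xi)\big)+\sum_{a<c}\big(f(A_\xi)-f(B'_\xi)\big).\notag
\end{align}
If $p+p_->\kappa$, then
\begin{align}\label{eq:minus}
f(\gamma_-)={}&\sum_{c-p_-\le a<c}f(B_\xi)-\nu d\,G_c(p_-)\\
&+\sum_{a\ge c}\big(f(A'_\xi)-f(B'_\xi)\big)+\sum_{a<c}\big(f(A'_\xi)-f(B_\xi)\big).\notag
\end{align}
The sums have finitely many nonzero terms.
\end{lemma}

\begin{proof}
Put $a_0=(\kappa-p)/2$. The kernel of $v_\xi$ is filtered by copies of $\widehat{CFK}$ in Alexander gradings at least $a/p+1$. By the genus bound it is acyclic if $a>a_0$. Likewise the kernel of $h_\xi$ is acyclic if $a<-a_0$. Using \eqref{eq:MV}, we obtain graded quasi-isomorphisms
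\begin{equation}\label{eq:stable}
\begin{aligned}
A_\xi\simeq B_\xi,\quad A'_\xi\simeq B'_\xi&\qquad\text{if }a>a_0,\\
A_\xi\simeq B'_\xi,\quad A'_\xi\simeq B_\xi&\qquad\text{if }a<-a_0 .
\end{aligned}
\end{equation}

Take $\lambda=\gamma_+$ and $r=p_+$, or $\lambda=-\gamma_-$ and $r=-p_-$. The hypothesis says that $-a_0+|r|>a_0$. At the upper end of \eqref{eq:cone}, each pair $A_\xi,B_\xi$ is an acyclic subcomplex (if $r>0$) or quotient complex (if $r<0$). The same holds for each pair $A_\xi,B_{\xi+\lambda}$ at the lower end. Removing these pairs one at a time, we reach $a_1=-a_0$ and $a_2=-a_0+|r|$.

Each $\lambda$-orbit now contains exactly one $\xi$ with $a_1\le a<a_2$. For $r>0$ its summand is $A_\xi[g_r(a)]$. For $r<0$ its summand is the cone of $A_\xi\to B_\xi\oplus B'_\xi$, which by \eqref{eq:MV} is quasi-isomorphic to $A'_\xi[g_r(a)]$.

For real $c$, consider the right sides of \eqref{eq:plus} and \eqref{eq:minus} with the term $\pm\nu d\,G_c$ replaced by $\nu\sum g_r(a)$, taken over the range of the first sum. By \eqref{eq:stable} and the last paragraph, the first expression equals $f(\gamma_+)$ at $c=a_1$, and the second equals $f(\gamma_-)$ at $c=a_2$.

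Since $g_r(a+r)-g_r(a)=2a/p$, we have
$$f(B_{\xi+\lambda})+\nu g_r(a+r)=f(B'_\xi)+\nu g_r(a).$$
This identity shows that neither expression changes when $c$ crosses a value of $a$. So both are independent of $c$.

Finally, let $c\in\mathcal A$. In either range, $2a-r$ takes the values $(2c-1)+(2j+1-|r|)$ for $0\le j<|r|$, each $d$ times. Their squares sum to $d|r|\big((2c-1)^2+(r^2-1)/3\big)$. Hence $\sum g_r(a)=(\sgn r)\,d\,G_c(|r|)$.
\end{proof}

\begin{lemma}\label{three}
If $p+p_+>\kappa$ and $p+p_->\kappa$, then
$$\delta f=\nu\,\frac{b-3}{12}\,(dp_+-dp_-)+E,$$
where
$$E=\sum_\xi\big(f(A_\xi)+f(A'_\xi)-f(B_\xi)-f(B'_\xi)\big).$$
We have $E=0$ if $p>\kappa$, and also if $f=\Eul$. We have $E\ge0$ if $f=\rho_{k,e}$.
\end{lemma}

\begin{proof}
Add \eqref{eq:plus} and \eqref{eq:minus}. The first sums together cover an interval of length $p_-+p_+=bp$, so they contribute $bf(\beta)$. Also $G_c(p_+)-G_c(p_-)=(b-3)(p_+-p_-)/12$. This proves the formula.

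If $p>\kappa$, then $a_0<0$. So every $\xi$ falls under one of the cases of \eqref{eq:stable}, and every term of $E$ vanishes.

In large degrees, the homology sequence of \eqref{eq:MV} breaks into short exact sequences of towers of one parity. Truncated Euler characteristics are therefore additive, and \eqref{eq:trunc} shows that every term of $E$ vanishes for $f=\Eul$.

The towers of $H(B_\xi)\oplus H(B'_\xi)$ map onto the tower of $H(A'_\xi)$. It follows that
$$H(A_\xi)_\red\longrightarrow H(B_\xi)_\red\oplus H(B'_\xi)_\red\longrightarrow H(A'_\xi)_\red$$
is exact in the middle. Its maps preserve parity, so Lemma \ref{alg} shows that every term of $E$ is nonnegative for $f=\rho_{k,e}$. The case $k=\infty$ follows by taking $k$ large.
\end{proof}

The Dedekind term obeys the same relation.

\begin{lemma}\label{ded}
Let the triple be $\beta=pm+q\ell$, $\gamma_\pm=p_\pm m+q_\pm\ell$, in any integral basis with $m\cdot\ell=1$, and suppose $p,p_\pm>0$. Then
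$$\delta\sigma=\frac{b-3}{12}(\gamma_+-\gamma_-).$$
\end{lemma}

\begin{proof}
Put $\theta_\pm=\frac{p^2+p_\pm^2+1}{12pp_\pm}-\frac14$. From $pq_\pm-qp_\pm=\pm1$ we get $s(q_\pm,p_\pm)=\pm s(p,p_\pm)$ and $s(q,p)=\mp s(p_\pm,p)$. Dedekind reciprocity then gives
\begin{equation}\label{eq:rec}
s(q_\pm,p_\pm)-s(q,p)=\pm\theta_\pm .
\end{equation}
Substituting $q_\pm=(qp_\pm\pm1)/p$, we find
$$\delta\sigma=\theta_+\gamma_+-\theta_-\gamma_--\frac1{12}\left(\frac{p^2+1}{p^2}\Big(\frac1{p_+}+\frac1{p_-}\Big)-\frac bp\right)\ell .$$
The $m$-coordinate of this vector is $(b-3)(p_+-p_-)/12$, and $\beta\cdot\delta\sigma=(b-3)/6$. These two values determine the vector, and they agree with those of $\frac{b-3}{12}(\gamma_+-\gamma_-)$.
\end{proof}

Now let $n$ be arbitrary. Fix primitive classes on all tori but $T_i$, and omit them from the notation.

\begin{lemma}\label{link}
Let $\gamma_-,\beta,\gamma_+$ be a triple on $T_i$ on which $N$ has constant nonzero sign. If $\nu\neq0$, assume that the three multislopes lie in $\Omega^+$.
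\begin{enumerate}
\item[(i)] If $\|\beta^*\|<1$, then $\delta(f-\nu S)=0$.
\item[(ii)] If $\|(\beta+\gamma_\pm)^*\|<1$ for both signs, then $\delta(\Eul+S/2)=0$ (in $\Omega^+$) and $\delta\rho_{k,e}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filling the other tori gives a rational homology solid torus $X'$. Choose the sign of its class $\psi$ so that $\psi$ is positive on the triple. For $\eta$ on $T_i$ with $\psi(\eta)>0$, the class $\eta^*$ is the restriction of $\psi/\psi(\eta)$ to $X$.

Take a norm-minimizing surface dual to an integral multiple of $\eta^*$. On each filled torus its boundary is homologous to a multiple of the filling slope. So it can be capped off by disks and annuli without increasing its complexity, and
$$\kappa(X')/\psi(\eta)\le\|\eta^*\|.$$
Thus $p>\kappa$ in case (i), and $p+p_\pm>\kappa$ in both cases.

Sum Lemma \ref{three} over the extensions of $\sa$ to $X'$. The first terms add up to $\nu\frac{b-3}{12}\big(|N(\gamma_+)|-|N(\gamma_-)|\big)$. By Lemma \ref{ded} this equals $\nu\,\delta S$, since the summands of $S$ other than the $i$th are linear in $\alpha_i$. The claims follow from the properties of $E$.
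\end{proof}

\head{Proof of Theorem \ref{main}}
Consider a small box. Every primitive class $\beta$ in the interior of its $i$th cone is the sum of its two Farey parents $\gamma_\pm$, which lie in that cone. They form a triple with $b=1$, and $\|\beta^*\|<1$ for all choices of the other slopes in the box. By Lemma \ref{link}(i) and induction along the Farey tree, $f-\nu S$ is linear in the $i$th slope. Doing this for each $i$ proves the formula in (a) for multislopes.

Next let $\alpha\in\Omega$. The function $\|\alpha_i^*\|$ is continuous. It is homogeneous of degree $-1$ in $\alpha_i$ and of degree $0$ in the other variables. So there is a constant $C$ such that, on a conical neighborhood of $\alpha$, it is at most $C$ divided by the length of the $i$th vector.

An irrational ray is interior to arbitrarily narrow cones spanned by integral bases. A rational ray is the common edge of two such cones. As these cones narrow, the length of the sum of their generators tends to infinity. Their products are then small boxes, and at most $2^n$ of them cover a neighborhood of $\alpha$.

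Two small boxes meet in a product of rational cones or rays. The rays through multislopes are dense in this intersection, so the two multilinear extensions agree on it. This defines $\tilde f$, shows that it is continuous and unique, and proves (a). It also proves the irrational case of (b).

Suppose now that $\alpha_i=\beta$ is primitive. The two cones chosen above are spanned by $\gamma_-,\beta$ and by $\beta,\gamma_+$, for some triple. With the other variables fixed, $\tilde f$ is linear on each cone. It is linear on their union if $\delta\tilde f=0$, and convex on their union if $\delta\tilde f\ge0$.

The hypothesis of Lemma \ref{link}(ii) holds because the boxes are small. If $\|\alpha_i^*\|<1$, the hypothesis of Lemma \ref{link}(i) holds near $\alpha$. The conclusions of that lemma extend by continuity from rational to real values of the other variables. This proves (b). It also shows that $\tilde\rho_{k,e}$ is locally convex, hence convex, on each half-plane, which is (c).

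Finally, for $f=\Eul$, the multilinear forms of the boxes chosen around any point all coincide. So the form is locally constant on $\Omega^+$, which is (d). \qed

\medskip
From now on $n=1$. We first treat the monotonicity of $V$.

\begin{lemma}\label{mono}
The function $V(1,x)$ is nondecreasing.
\end{lemma}

\begin{proof}
It suffices to compare the two edges $\beta=pm+q\ell$ and $\gamma_+=p_+m+q_+\ell$ of a small box. Apply \eqref{eq:plus} to the correction term. The maps $v_\xi$ and $h_\xi$ carry tower onto tower, so $d(A_\xi)\le d(B_\xi)$ and $d(A_\xi)\le d(B'_\xi)$. Hence the last two sums in \eqref{eq:plus} are nonpositive.

Average over the $p$ consecutive values $c\in\mathcal A$ whose mean is $y/d$. The first sum averages to $(p_+/p)D(\beta)$. The quantity $(c-\frac12)^2$ averages to $(y/d-\frac12)^2+(p^2-1)/12$. We obtain
$$\frac{D(\gamma_+)}{p_+}-\frac{D(\beta)}{p}\le d\,\theta_+-\frac{y(d-y)}{d\,pp_+}.$$
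By \eqref{eq:rec} and $q_+/p_+-q/p=1/(pp_+)$, the right side is the change in $-2\epsilon/p$ from $\beta$ to $\gamma_+$. By \eqref{eq:V}, this says that $V(1,q_+/p_+)\ge V(1,q/p)$.
\end{proof}

Put $H=\uHF(Y_0,[\sa])$, and write $\rho_k(H)=\dim_\Lambda\ker U^k|_H$. For each integer $q$, the triangle \eqref{eq:triangle} gives an exact sequence
\begin{equation}\label{eq:Phi}
H\to HF^+(Y_{1/(q+1)},[\sa])\otimes\Lambda\xrightarrow{\ \Phi\ }HF^+(Y_{1/q},[\sa])\otimes\Lambda\to H .
\end{equation}
Both middle terms have $d$ towers. So Lemma \ref{alg} gives
\begin{equation}\label{eq:lip}
|\rho_k(1,q+1)-\rho_k(1,q)|\le\rho_k(H)\le\dim H<\infty .
\end{equation}

\begin{lemma}\label{ends}
There are integers $k_1$ and $q_0\ge1$ with the following properties. The power $U^{k_1}$ annihilates $HF_\red(Y_{1/q},[\sa])$ for all $q$. Every function $\tilde\rho_{k,e}(1,x)$ is affine on $[q_0,\infty)$ and on $(-\infty,-q_0]$.
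\end{lemma}

\begin{proof}
We treat $x\ge0$; the other side is identical. Fix $e$ and put $\varphi_k(x)=\tilde\rho_{k,e}(1,x)$. This function is convex and nonnegative, it is integral at integers, and by \eqref{eq:lip} it grows at most linearly. So its increments between consecutive integers are eventually equal to an integer $c_k$, with $0\le c_k\le\dim H$.

The $c_k$ are nondecreasing in $k$. Hence they equal some $c$ for all finite $k\ge k_0$. For these $k$ and integers $q\ge0$, convexity gives
$$\varphi_k(q)\le\varphi_k(0)+cq\le\varphi_\infty(0)+cq .$$
Letting $k\to\infty$ gives the same bound for $\varphi_\infty(q)$. On the other hand, $\varphi_{k_0}(q)-cq$ is bounded below. So $\varphi_\infty(q)-\varphi_{k_0}(q)$ is bounded.

This difference is $\sum\max(n_j-k_0,0)$, taken over the summands $\F[U]/U^{n_j}$ of parity $e$ in $HF_\red(Y_{1/q},[\sa])$. The $n_j$ are therefore bounded, which gives $k_1$.

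Consequently only finitely many different sequences $(\varphi_k(q))_{q\ge0}$ occur. They are all affine beyond a common $q_0$. A convex function that is affine on the integers of a half-line $[q_0,\infty)$ is affine on that half-line.
\end{proof}

\head{Proof of Theorem \ref{knot}}
Let $\beta_1,\dots,\beta_{J-1}$ be the classes $pm+q\ell$ for which $q/p$ is a reduced fraction in $[-q_0,q_0]$ with $1\le p\le\kappa+1$, in increasing order. Consecutive ones span small boxes.

The multiplicity of $\F[U]/U^k$ in parity $e$ is $2\rho_{k,e}-\rho_{k-1,e}-\rho_{k+1,e}$, where $\rho_{0,e}=0$. By Theorem \ref{main}(a) and Lemma \ref{ends}, it is linear on each of the $J$ cones. Its linear extensions to $\pm\ell$ are nonnegative integers, and they vanish for $k>k_1$. They define $R_0$ and $R_J$. For the other $j$, take $R_j=HF_\red(X(\beta_j),[\sa])$. This proves (a).

By \eqref{eq:lip}, $\dim\ker U^k|_{R_J}\le\rho_k(H)$ for each $\sa$ and each $k$. Now apply Lemma \ref{alg} to the triangle \eqref{eq:triangle} for the slope $q\ell+m$, with $q>0$ odd and $k$ finite. It gives
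$$q\sum_\sa\rho_k\big(\uHF(Y_0,[\sa])\big)\le\sum_\sa\rho_k(1,q)+O(1)\qquad(q\to\infty).$$
So equality holds in the first inequality for every $\sa$ and $k$. Hence $R_J\otimes\Lambda\cong H$. The slope $q(-\ell)+m$ treats $R_0$ in the same way. This proves (b).

By Theorem \ref{main}(d), $\Eul-\epsilon$ is linear. By \eqref{eq:V}, it equals
$$\rho_{\infty,0}-\rho_{\infty,1}-\tfrac12p\,D(1,0)+V.$$
So $V$ is linear on each cone. In view of Lemma \ref{mono}, it remains to show that $V(1,q+1)\le V(1,q)$ when $|q|$ is large.

The map $\Phi$ of \eqref{eq:Phi} has finite-dimensional cokernel, so it carries the sum of the towers onto the sum of the towers. Let $z$ be the dimension of the kernel of this restriction. By the snake lemma, the map induced on the reduced groups has a kernel of dimension $\dim\ker\Phi-z$, and its cokernel is $\coker\Phi$. Since $\dim\ker\Phi+\dim\coker\Phi=\dim H$, we get
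$$|\rho_\infty(1,q+1)-\rho_\infty(1,q)|\le\dim H-z .$$
For large $|q|$ the left side equals $\dim H$, by (a) and (b). So $z=0$.

Thus $\Phi$ is an isomorphism between the spans of the $d$ bottom elements of the towers. Some term in the expansion of its determinant is nonzero. This gives a bijection $\sbb\mapsto\sbb'$ from $\SpinC(Y_{1/(q+1)};\sa)$ to $\SpinC(Y_{1/q};\sa)$ with the following property. For each $\sbb$, some $\SpinC$ structure $\mathfrak s$ on the two-handle cobordism $W$ induces a map taking the bottom element for $\sbb$ to the bottom element for $\sbb'$.

The handle of $W$ is attached along $\ell$, with framing $-1$ relative to the torus. So $F$ and $d$ copies of the core disk form a class $\Sigma$ with $\Sigma^2=-d^2$. Framing $0$ would give $Y_0$, with Chern evaluations congruent to $2y$ modulo $2d$. Changing the framing by one changes the parity of the evaluation on the core disk. Hence
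$$\langle c_1(\mathfrak s),\Sigma\rangle\equiv2y+d\pmod{2d},$$
and $c_1(\mathfrak s)^2=-(2a-1)^2$ for some $a\in y/d+\Z$. The degree formula for cobordism maps \cite{OS1} gives
$$d(Y_{1/q},\sbb')-d(Y_{1/(q+1)},\sbb)=\frac{c_1(\mathfrak s)^2+1}4=a(1-a)\le\frac{y(d-y)}{d^2}.$$
Summing over $\sbb$, we get $D(1,q)-D(1,q+1)\le y(d-y)/d$. By \eqref{eq:V}, this is the inequality $V(1,q+1)\le V(1,q)$. \qed

\begin{thebibliography}{99}

\bibitem{AN} Y. Ai and Y. Ni, \emph{Two applications of twisted Floer homology}, arXiv:0809.0622.

\bibitem{AP} Y. Ai and T. Peters, \emph{The twisted Floer homology of torus bundles}, arXiv:0806.3487.

\bibitem{AL} A. Alishahi and R. Lipshitz, \emph{Bordered Floer homology and incompressible tori}, Ann. Inst. Fourier 69 (2019).

\bibitem{Ga} F. Gainullin, \emph{The mapping cone formula in Heegaard Floer homology and Dehn surgery in $S^3$}, Algebr. Geom. Topol. 17 (2017).

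\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.

\bibitem{HM} M. Hedden and T. E. Mark, \emph{Floer homology and fractional Dehn twists}, arXiv:1501.01284.

\bibitem{Le} C. Lescop, \emph{Global surgery formula for the Casson--Walker invariant}, Ann. of Math. Studies 140, 1996.

\bibitem{LS} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact three-manifolds, III}, J. Symplectic Geom. 5 (2007).

\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{MZ} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

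\bibitem{Ni} Y. Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. 13 (2009).

\bibitem{NW1} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, arXiv:1009.4720.

\bibitem{NW2} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, arXiv:1205.7053.

\bibitem{Nic} L. Nicolaescu, \emph{Seiberg--Witten invariants of rational homology 3-spheres}, Commun. Contemp. Math. 6 (2004), 833--866.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, arXiv:math/0110170.

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, arXiv:math/0504404.

\bibitem{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017).

\bibitem{SR} S. D. Rasmussen, \emph{L-space surgeries on satellites by algebraic links}, arXiv:1703.06874.

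\bibitem{R} R. Rustamov, \emph{Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology}, arXiv:math/0409294.

\bibitem{SZ} D. Santoro and H. Zhou, \emph{On L-space surgeries on two-bridge links}, arXiv:2606.27145.

\bibitem{Th} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\bibitem{Tu} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, 2002.

\end{thebibliography}
\end{document}
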